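\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Velocity consensus under sporadic connectivity\\ in the Cucker--Smale-type model with topological interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We study the alignment model in which the influence of one agent on another is a function $g$ of its proximity rank. Haskovec stated that the velocities reach a consensus whenever the system spends infinite time in one strongly connected configuration. We show that this fails if equidistant agents receive the same rank, as in the original formula, and that no argument ignoring the positions can prove it. When ties are broken, in any way, we obtain consensus from much less: connectivity at a sequence of instants, however sparse. We prove this on the line for every $g$ and every number $N$ of agents, and in every dimension when each agent follows its $m$ nearest neighbors and $N\le 3m+2$. On the line we also determine all $g$ for which flocking is unconditional. Finally, we find the sharp replacement for the infinite-time condition in general switching networks.

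\section{Introduction}

Field observations indicate that a starling responds to other birds according to their proximity rank, and not their distance \cite{Ballerini}. Haskovec \cite{H} built this principle into the model of Cucker and Smale \cite{CS}. His system for $N$ agents in $\R^d$ is
\begin{equation}\label{H}
\dot x_i=v_i,\qquad \dot v_i=\frac1{\gamma_N}\sum_{j}g(\alpha_{ij})(v_j-v_i),\qquad
\alpha_{ij}=\#\{k:\ |x_k-x_i|<|x_j-x_i|\},
\end{equation}
where $g\ge0$ need not be monotone and $\gamma_N=g(0)+\dots+g(N-1)$. Theorem~1 of \cite{H} asserts that the velocities converge to a common vector if the matrix $(g(\alpha_{ij}))$ equals one fixed strongly connected matrix on a set of times of infinite measure.

Later work on the long-time behavior has concentrated on agents that follow their $m$ nearest neighbors. Martin \cite{Martin} gave sufficient conditions on the initial data. Cucker and Dong \cite{CD} obtained unconditional flocking when $m$ is at least about $N/2$, and Mucha and Peszek \cite{MP} describe the range $m\le N/2$ as unresolved. The general theory of consensus requires connectivity that is uniform in time \cite{Moreau}, or reciprocity of the weights \cite{HT}, or connectivity of a weak limit of time translates of the weights \cite{BCGR}. Rank-based weights are not reciprocal, and conditions on integrals of the weights cannot use connectivity at isolated instants.

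Our main result, Theorem~\ref{main}, shows that such instants can suffice. On the line, for any $g$ and $N$, strong connectivity at a sequence of times $t_n\to\infty$ implies consensus. If the agents follow their $m$ nearest neighbors, with arbitrary positive weights, the graphs need only be rooted. This last statement also holds in every dimension when $N\le 3m+2$, that is, when each agent sees about a third of the flock. Theorem~\ref{uncond} shows that flocking on the line is unconditional exactly when $N\le 2m+1$, where $m$ is the largest rank of positive weight. All the other weights may vanish.

These results concern the model with ties broken, which includes every solution of \eqref{H} whose ties occupy a null set of times. Some such convention is necessary: Example~\ref{ex} is a solution of \eqref{H}, with persistent ties, that contradicts Theorem~1 of \cite{H} as stated. Independently of ties, the proof in \cite{H} has a gap. Its Step~2 infers that the derivative of a bounded monotone function tends to zero. That proof makes no use of the rule that selects the configurations, and Theorem~\ref{net} shows that for arbitrary switching the correct condition is the divergence of a sum of \emph{powers} of the connected times.

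Section~\ref{s:model} contains the notion of solution, two basic lemmas and the counterexample. The main results are proved in Section~\ref{s:flock}, where we also state what remains open. Section~\ref{s:net} treats general switching networks.

\section{Formulation of the model and basic properties}\label{s:model}

Let $g_1,\dots,g_{N-1}\ge0$ be the weights of the ranks. Rescaling time and positions by a common factor, we assume $\sum_r g_r=1$. Put
\[
m=\max\{r:g_r>0\},\qquad s=\#\{r:g_r>0\},\qquad \kappa=\min\{g_r:g_r>0\}.
\]
We call $g$ \emph{gap-free} if $s=m$. Every nonincreasing $g$ is gap-free.

\begin{defin}\label{def}
A \emph{ranking} for agent $i$ is an enumeration $j_1,\dots,j_{N-1}$ of the other agents by nondecreasing distance from $x_i$. It defines a row with $a_{ij_r}=g_r$ and $a_{ii}=0$. Let $\A(x)$ be the set of matrices whose $i$-th row is, for each $i$, a convex combination of such rows. A \emph{solution} is a locally absolutely continuous curve $(x,v)$ such that, for a measurable $A=(a_{ij})$ and almost all $t$,
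\begin{equation}\label{model}
\dot x_i=v_i,\qquad \dot v_i=\sum_j a_{ij}(t)(v_j-v_i),\qquad A(t)\in\A(x(t)).
\end{equation}
\end{defin}

This allows any rule for breaking ties, as well as sliding along ties. The sets $\A(x)$ are compact and convex, and $\A(x')\subset\A(x)$ for $x'$ near $x$. Hence global solutions exist for all initial data \cite{Filippov}. They need not be unique, and our results apply to all of them.

Let $X(t)$ and $V(t)$ be the diameters of the positions and of the velocities. By the maximum principle, the convex hull of the velocities decreases to a compact convex set $K$. \emph{Consensus} means that $K$ is a point, and \emph{flocking} means consensus together with $\sup_t X(t)<\infty$.

A set of agents is \emph{closed} if its members give no weight to agents outside it. Each ranking gives weight at least $\kappa$ to $s$ agents, so
\begin{equation}\label{leak}
\sum_{j\notin Z}a_{ij}\ge\kappa\qquad\text{whenever } i\in Z \text{ and } \#Z\le s .
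\end{equation}
In particular, a nonempty closed set has at least $s+1$ members.

Let $r_i$ be the distance from $x_i$ to its $m$-th nearest neighbor. The closed ball of radius $r_i$ about $x_i$ contains at least $m+1$ agents, and the open ball at most $m$. The \emph{range graph} $\Gamma(t)$ has an edge $i\to j$ when $|x_j-x_i|\le r_i$. It contains every edge with $a_{ij}>0$, so a connectivity assumption on $\Gamma$ is weaker than the same assumption on the interactions. A digraph is \emph{rooted} if some vertex can be reached from all others.

\begin{lemma}\label{radii}
Almost everywhere,
\begin{equation}\label{rdot}
|\dot r_i|\le\kappa^{-1}\sum_j a_{ij}|v_j-v_i| .
\end{equation}
If $\Gamma$ is rooted, then $|x_i-x_j|\le2^N(r_i+r_j)$ for all $i,j$. If $\Gamma$ is strongly connected, then $X\le 2^N\min_i r_i$.
\end{lemma}

\begin{proof}
Two Lipschitz functions have equal derivatives almost everywhere on the set where they agree. So, for almost every $t$, we have $|\dot r_i|\le|v_j-v_i|$ for all $j$ with $|x_j-x_i|=r_i$. These agents carry weight at least $g_m\geq\kappa$, which gives \eqref{rdot}. Along an edge $i\to j$ we have $r_j\le r_i+|x_j-x_i|\le 2r_i$. Thus every agent reachable from $i$ lies within $2^{N-1}r_i$ of $x_i$, and the other claims follow.
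\end{proof}

The next lemma passes to limits of time translates. This device, with the monotonicity of the extremal sets, is used for linear networks in \cite{BCGR}.

\begin{lemma}\label{limit}
Let $t_n\to\infty$. Along a subsequence, $v(t_n+\cdot)\to\bar v$ locally uniformly on $\R$ and $A(t_n+\cdot)\to\bar A$ weakly$^*$. The limit satisfies the velocity equation in \eqref{model} and \eqref{leak}, and the convex hull of the $\bar v_i(t)$ is $K$ for every $t$. For each vertex $p$ of $K$, the set
\[
F_p(t)=\{i:\bar v_i(t)=p\}
\]
is nonincreasing in $t$, is closed for almost every $t$, and has at least $s+1$ members. If $X(t_n)$ is bounded, we may also assume that $x_i(t_n+\cdot)-x_1(t_n)\to\bar x_i$, and $(\bar x,\bar v)$ is then a solution on $\R$.
\end{lemma}

\begin{proof}
The first assertions follow from the Arzel\`a--Ascoli and Banach--Alaoglu theorems. Let $\ell$ be an affine function that vanishes at $p$ and is positive on $K\setminus\{p\}$. Then $f_i=\ell(\bar v_i)\ge0$ satisfies $\dot f_i=\sum_j\bar a_{ij}f_j-f_i\ge -f_i$, so a positive $f_i$ stays positive. Almost everywhere on $\{f_i=0\}$ we have $\sum_j\bar a_{ij}f_j=0$. This proves the claims about $F_p$.

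For the last assertion fix $t_0$. For $t$ near $t_0$ and large $n$ we have $A(t_n+t)\in\A(\bar x(t_0))$. By convexity, $\bar A(t_0)\in\A(\bar x(t_0))$ whenever $t_0$ is a Lebesgue point of $\bar A$.
\end{proof}

In \eqref{H}, equidistant agents all receive the same rank, so the row sums of $(g(\alpha_{ij}))$ can differ from $\gamma_N$. The following example shows that this matters for the asymptotic behavior.

\begin{example}\label{ex}
\emph{For $d=3$ and $N=14$ there is a solution of \eqref{H}, with finitely many switches in each bounded time interval, that spends infinite time in one strongly connected configuration and does not reach a consensus.}

Take $g(1)=g(8)=\frac14$, $g(4)=g(6)=1$, and $g=0$ otherwise. We scale out the factor $1/\gamma_N$. Write positions as $(\xi,\eta_1,\eta_2)$. Place one agent at each of
\[
L_\pm=(\xi_L,\pm\sqrt3,-1),\qquad C=(\xi_C,0,-2),
\]
and two agents at each of $B_\pm=(\xi_B,\pm\sqrt3,1)$. The other seven agents, denoted by primes, are their images under $(\xi,\eta_1,\eta_2)\mapsto(-\xi,\eta_1,-\eta_2)$. All motion is in the $\xi$-direction. Put $h=\xi_B-\xi_C$. We shall arrange, for a small $\eps>0$, that
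\begin{equation}\label{geom}
|\xi_C-100-t|\le1,\qquad 9\le\xi_L-\xi_C\le11+2\eps t,\qquad |h|\le2\eps e^{-t/16}.
\end{equation}
The squared distances in the $\eta$-plane are
\[
\begin{array}{c|cccccccc}
 &L_+&L_-&B_+&B_-&C&B'_+&B'_-&C'\\\hline
L_+&0&12&4&16&4&0&12&12\\
B_+&4&16&0&12&12&4&16&4\\
C&4&4&12&12&0&4&4&16
\end{array}
\]
Under \eqref{geom}, each unprimed agent ranks its own half first and $L'_\pm$ last. For small $\eps$, replacing $\xi_B$ by $\xi_C$ changes every squared distance by less than $1$, so $h$ only resolves ties present at $h=0$. The complete list of the values $1\le\alpha_{ij}\le8$ is therefore, up to symmetry,
\[
\begin{array}{c|l|l}
i& h>0& h<0\\\hline
L_+& L_-{:}\,1,\ B_+{:}\,2,\ C{:}\,4,\ B_-{:}\,5,\ B'_+{:}\,7
   & L_-{:}\,1,\ C{:}\,2,\ B_+{:}\,3,\ B_-{:}\,5,\ B'_+{:}\,7\\
B_+& B_-{:}\,2,\ C{:}\,4,\ L_+{:}\,5,\ L_-{:}\,6,\ C'{:}\,7,\ B'_+{:}\,8
   & B_-{:}\,2,\ C{:}\,4,\ L_+{:}\,5,\ L_-{:}\,6,\ B'_+{:}\,7\\
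C& B_\pm{:}\,1,\ L_\pm{:}\,5,\ B'_\pm{:}\,7& B_\pm{:}\,1,\ L_\pm{:}\,5,\ B'_\pm{:}\,7
\end{array}
\]
For $h>0$ there are edges $L_\pm\to C\to B_\pm\to L_\mp$ and $B_\pm\to B'_\pm$, together with their images. This configuration is strongly connected. Let $\chi$ be the indicator of $\{h>0\}$. The velocities $u=\dot\xi$ obey
\[
\dot u_C=u_B-u_C,\qquad \dot u_B=(u_C-u_B)+(u_L-u_B)-\chi u_B,\qquad \dot u_L=\chi(u_C-u_L).
\]
Start from $\xi_B=\xi_C=100$, $\xi_L=110$, $u_C=1$ and $u_B=u_L=1+\eps$. Then $u_C=1+h$, and with $z=u_L-1$ we get
\begin{equation}\label{hz}
\ddot h+3\dot h+h=z-\chi(1+h+\dot h),\qquad \dot z=h_+-\chi z,\qquad h(0)=0,\quad \dot h(0)=z(0)=\eps ,
\end{equation}
where $h_\pm=\max(\pm h,0)$. Define
\[
\mathcal E=\tfrac12\dot h^2+h\dot h+2h^2+h_+^2+h_+-zh,\qquad Q=\dot h^2+h^2+h_++zh_- .
\]
Differentiation gives
\[
\dot{\mathcal E}=-(2+\chi)\dot h^2-h^2-2h_+^2-(1-2z)h_+-zh_- .
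\]
While $0<z\le\frac14$ we have $Q/4\le\mathcal E\le4Q$ and $Q/2\le-\dot{\mathcal E}\le3Q$. Hence
\[
\tfrac12\eps^2e^{-12t}\le\mathcal E\le\tfrac12\eps^2e^{-t/8}.
\]
The upper bound yields $|h|,|\dot h|\le2\eps e^{-t/16}$ and $0<z\le\eps+\int h_+\le\eps+16\eps^2\le 2\eps$. So the condition on $z$ persists, and \eqref{geom} follows. At a zero of $h$ we have $\dot h^2=2\mathcal E\ge\eps^2e^{-12t}$. Since $\ddot h$ is bounded, the zeros are simple and do not accumulate, and the solution is global.

If $\int_0^\infty\chi$ were finite, then $z\ge\eps\exp(-\int_0^\infty\chi)>0$. Integrating the first equation of \eqref{hz} would, on the other hand, give $\int_0^\infty z<\infty$. Thus the system spends infinite time in the strongly connected configuration. Nevertheless, the velocity of $C$ tends to $1$ and that of $C'$ tends to $-1$.
\end{example}

\section{Asymptotic flocking}\label{s:flock}

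In this section, solutions are understood in the sense of Definition~\ref{def}.

\begin{theorem}\label{main}
Suppose that $\Gamma(t_n)$ is rooted for some sequence $t_n\to\infty$. Then the solution reaches a consensus in each of the following cases:
\begin{itemize}
\item[(a)] $d=1$, $g$ and $N$ are arbitrary, and the graphs $\Gamma(t_n)$ are strongly connected;
\item[(b)] $d=1$, $g$ is gap-free, and $N$ is arbitrary;
\item[(c)] $d$ is arbitrary, $g$ is gap-free, and $N\le3m+2$;
\item[(d)] $d$, $g$ and $N$ are arbitrary, and each $v_i(t)$ has a limit.
\end{itemize}
\end{theorem}

\begin{theorem}\label{uncond}
Let $d=1$ and let $g$ be arbitrary. Every solution flocks if and only if $N\le2m+1$.
\end{theorem}

For $d=1$, let $y_0\ge y_1\ge\dots\ge y_{N-1}$ be the ordered positions. For almost every $t$, each agent located at $y_r$ has velocity $\dot y_r$. Put
\[
D_r=y_0-y_r,\qquad \Psi=\sum_r g_rD_r,\qquad\text{so that}\quad\kappa D_m\le\Psi\le D_m .
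\]
The basic estimate says that the $m+1$ agents at either end of the flock stay together, with no connectivity assumption.

\begin{lemma}\label{ends}
Let $d=1$ and $L=V(0)/\kappa$. At all times, the radii $r_i$ of the first and of the last agent are at most
\[
R=\kappa^{-1}\bigl(X(0)+(4^m+3m)L\bigr).
\]
Moreover, $\Phi=\dot y_0+\Psi$ agrees almost everywhere with a bounded nondecreasing function.
\end{lemma}

The function $\Phi$ is a one-sided relative of the conserved quantities of symmetric one-dimensional alignment models \cite{HKPZ,LP}.

\begin{proof}
We may assume $L>0$. By symmetry, the first claim reduces to $D_m\le R$.

\step{Step 1: An isolated front group.}
Let $0\le k<m$, and suppose that $2D_k<D_{k+1}$ on an interval. The set $Z$ of the first $k+1$ agents is constant there, and each member ranks the other members first. For $i\in Z$,
\[
\dot v_i=\sum_{j\in Z}a_{ij}(v_j-v_i)+\sum_{r>k}g_r(\dot y_r-v_i).
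\]
The forcing $\sum_{r>k}g_r\dot y_r$ is the same for all $i\in Z$, and $\beta=\sum_{r>k}g_r\ge\kappa$. So the velocity diameter $w$ of $Z$ satisfies $\dot w\le-\kappa w$, and its integral over the interval is at most $L$. Furthermore,
\[
|\dot v_i+\dot\Psi|=\Bigl|\sum_{j\in Z}a_{ij}(v_j-v_i)+\sum_{r\le k}g_r\dot D_r+\beta(\dot y_0-v_i)\Bigr|\le2w .
\]
On this interval, the oscillation of $D_k$ is thus at most $L$, and that of $\Psi$ is at most $V(0)+2L\le3L$.

\step{Step 2: Induction over scales.}
We claim, for $1\le k\le m$, that the oscillation of $\Psi$ is at most $3kL$ on any compact interval on which $D_k\ge4^kL$. For $k=1$ this is Step~1, since $D_0=0$.

Assume the claim for some $k<m$, and let $D_{k+1}\ge4^{k+1}L$ on a compact interval. Step~1 applies wherever $D_k<2\cdot4^kL$. Until the first time at which $D_k\ge2\cdot4^kL$, the oscillation of $\Psi$ is therefore at most $3L$. After that time, each excursion of $D_k$ below $2\cdot4^kL$ has depth at most $L$. So $D_k\ge4^kL$ on the rest of the interval, and the induction hypothesis completes the step.

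Now suppose $D_m(t)>4^mL$. Go back to the last time at which $D_m\le4^mL$, or to time $0$ if there is none. The claim gives $\Psi(t)\le\max\{X(0),4^mL\}+3mL$, whence $D_m(t)\le R$.

\step{Step 3: Monotonicity.}
The function $y_0+V(0)t^2/2$ is a maximum of convex functions. Hence the distribution $\ddot y_0$ is a measure with nonnegative singular part. Its density equals $\dot v_i$ almost everywhere on $\{x_i=y_0\}$. On that set $\dot v_i=\sum_r g_r(\dot y_r-\dot y_0)=-\dot\Psi$. Thus $\dot\Phi$ is a nonnegative measure, and $\Phi$ is bounded by Step~2.
\end{proof}

If $d=1$ and consensus fails, we write $K=[\mu,M]$ with $\mu<M$. For a limit as in Lemma~\ref{limit}, we denote the sets of fast and slow agents by $F(t)=F_M(t)$ and $S(t)=F_\mu(t)$. A member of $F(t)$ has moved with velocity $M$ on all of $(-\infty,t]$. Its radius has been constant there by \eqref{rdot}, whenever the limit positions exist. The same holds for $S(t)$ with velocity $\mu$.

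\begin{proof}[Proof of Theorem~\ref{uncond}]
If $N\le2m+1$, the first $m+1$ and the last $m+1$ agents overlap, so $X\le2R$. If consensus failed, a limit solution would have one agent in $\bigcap_tF(t)$ and another in $\bigcap_tS(t)$. Their distance would be unbounded, a contradiction.

If $N\ge2m+2$, split the agents into two distant groups of at least $m+1$ members each. The groups can move apart forever with constant velocities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Suppose that consensus fails. By Lemmas~\ref{radii} and~\ref{ends}, $X(t_n)$ is bounded. Take a limit solution along $t_n$ and omit the bars. It satisfies
\begin{equation}\label{collapse}
X(0)\le2^N\min_i r_i(0).
\end{equation}
Since $\Phi$ converges along the original solution, $\dot y_0+\Psi$ is constant for the limit solution. In particular $y_0\in C^1(\R)$.

\step{Step 1: The first crossing.}
Let $\varphi(t)=\max_{i\in F(t)}x_i(t)$ and $\psi(t)=\min_{j\in S(t)}x_j(t)$. These functions are left-continuous and piecewise affine, with slopes $M$ and $\mu$. They have finitely many jumps, downward for $\varphi$ and upward for $\psi$. Thus $\tau=\inf\{t:\varphi(t)>\psi(t)\}$ is finite, and
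\[
(\varphi-\psi)(\tau)\le0\le(\varphi-\psi)(\tau+).
\]
It follows that neither function jumps at $\tau$ and that their values there agree. Take the common value to be $0$. Choose agents $i$ and $j$ located at $0$ at time $\tau$ that remain in $F$ and $S$, respectively, slightly beyond $\tau$. Their radii are constant near $\tau$ and have the same value $\rho$.

Assume $\rho>0$, and let $k$ be the number of agents in $[-\rho,\rho)$ at time $\tau$. An agent at $+\rho$ is not in $F(\tau)$, so it is strictly slower than $i$. Just before $\tau$ it lies outside the closed ball of radius $\rho$ about $x_i$. Hence $k\ge m+1$. An agent at $-\rho$ is not in $S(\tau)$, so it is strictly faster than $j$. Just after $\tau$ it lies in the open ball of radius $\rho$ about $x_j$. Hence $k\le m$. This contradiction shows that $\rho=0$, and so $r_i=0$ on $(-\infty,\tau]$.

\step{Step 2: A point cluster persists.}
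For almost every $t<\tau$, at least $m+1$ agents therefore share one position and the velocity $M$. The set of times with this property is closed. Let $T$ belong to it, and let $Z$ consist of all agents with that position and velocity at time $T$. For small $t-T>0$ the diameter of $Z$ is $O((t-T)^2)$, whereas every other agent is at distance at least $c(t-T)$ from $Z$, for some $c>0$. So $Z$ is closed for a short time, during which its velocities remain equal to $M$. The property thus holds for all times. In particular $\min_ir_i(0)=0$.

\step{Step 3: Conclusion.}
By \eqref{collapse}, all agents coincide at time $0$. The left and right derivatives of $y_0$ at $0$ are then $\mu$ and $M$. This contradicts $y_0\in C^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
We use the largest speed of approach,
\[
W=\max\{v_i-v_j:\ x_i\le x_j\},
\]
which is an upper semicontinuous function of $(x,v)$.

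\step{Step 1: A maximum principle.}
We claim that
\begin{equation}\label{W}
W(t)\le\max\bigl\{W(t_0),\,V(t_0)/(1+\kappa)\bigr\}\qquad\text{for }t\ge t_0 .
\end{equation}
Let $\lambda(t)$ be the right-hand side plus $\eps(1+t-t_0)$, with $\eps>0$. Suppose that $T>t_0$ is the first time at which $W\ge\lambda$, and let $(i,j)$ attain $W(T)$. Since $v_i(T)>v_j(T)$, we have $x_i<x_j$ just before $T$. So $w=v_i-v_j$ satisfies $w<\lambda$ there, and $w(T)=\lambda(T)$.

Consider a ranking for $i$ at such a time. If it gives weight only to agents with $x_k\le x_j$, the resulting acceleration is at most $\lambda-w$, because $v_k-v_j<\lambda$ for these agents. Otherwise it gives weight at least $\kappa$ to $j$, as $g$ is gap-free. The acceleration is then at most $V(t_0)-w-\kappa w$, which is negative near $T$. Hence $\dot v_i\le\lambda-w$, and symmetrically $-\dot v_j\le\lambda-w$. So $\dot w\le2(\lambda-w)<\eps=\dot\lambda$ just before $T$. This is incompatible with $w$ reaching $\lambda$ from below. Letting $\eps\to0$ proves \eqref{W}.

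\step{Step 2: Conclusion.}
Suppose that consensus fails. Again $X(t_n)$ is bounded, by Lemmas~\ref{radii} and~\ref{ends}. Take a limit solution, and fix $T>\bar X(0)/(M-\mu)$. At time $T$ every member of $F(T)$ is strictly ahead of every member of $S(T)$. Therefore $\limsup_nW(t_n+T)<M-\mu$. Since $V(t)\to M-\mu$, \eqref{W} gives $\limsup_{t\to\infty}W(t)<M-\mu$.

At time $-T$, however, the members of $F(0)$ are strictly behind those of $S(0)$. Hence $\liminf_nW(t_n-T)\ge M-\mu$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
Suppose that consensus fails. The sets $F_p$ of Lemma~\ref{limit} are disjoint and have at least $m+1$ members each, so $K$ has exactly two vertices. After a rotation and a Galilean transformation, $K=[\mu,M]\times\{0\}\subset\R\times\R^{d-1}$. Write $x_i=(\xi_i,\eta_i)$ and $u_i=\dot\xi_i$, and let $y_0\ge\dots\ge y_{N-1}$ now be the ordered values of the $\xi_i$.

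For any limit as in Lemma~\ref{limit}, let $F$ and $S$ be the eventual values of $F_{(M,0)}(t)$ and $F_{(\mu,0)}(t)$. These sets are closed for almost all large $t$. Each has between $m+1$ and $2m+1$ members, and at most $m$ agents belong to neither.

\step{Step 1: The flock stays in a tube.}
Let $z_i$ be one fixed coordinate of $\dot\eta_i$. The function $\omega=\max_i|z_i|$ is nonincreasing. We claim that $\omega(t+T)\le\omega(t)/2$ for some $T$ and all large $t$. Otherwise there are $\theta_n\to\infty$ with $\omega(\theta_n+n)>\omega(\theta_n)/2$. Take a limit along $\theta_n$ such that also $z(\theta_n+\cdot)/\omega(\theta_n)\to\bar z$ locally uniformly on $[0,\infty)$. Then $\bar z$ solves the linear system with weights $\bar A$, and $\max_i|\bar z_i(t)|\ge\frac12$ for all $t\geq0$.

By \eqref{leak}, each row of $\bar A$ has $m$ entries that are at least $\kappa/N$. Since $\#F\le2m+1$, the values $\bar z_i$, $i\in F$, converge to a common limit. This is the case $\nu=0$ of Theorem~\ref{net}, whose proof is independent of this section.

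To identify the limit, fix a large $t$. Write $(M,0)=\sum_i\pi_i^nv_i(\theta_n+t)$ with probability vectors $\pi^n$, so that $\sum_i\pi_i^nz_i(\theta_n+t)=0$. Any limit point $\pi$ of the $\pi^n$ is supported on $F$ and satisfies $\sum_i\pi_i\bar z_i(t)=0$. Hence $\bar z\to0$ on $F$, and likewise on $S$. By \eqref{leak}, the remaining agents give weight at least $\kappa$ to $F\cup S$, so their values tend to zero as well. This contradiction proves the claim.

Thus $\dot\eta_i$ decays exponentially, and there is $b>0$ with $|\eta_i-\eta_j|\le b$ for all $i,j,t$.

\step{Step 2: The two ends of a limit.}
Take a limit along an arbitrary sequence $\theta_n\to\infty$. We may assume that
\[
\Delta_{ji}(t)=\lim_n(\xi_j-\xi_i)(\theta_n+t)
\]
exists for all $i,j$. It is either identically $\pm\infty$, or finite with derivative $\bar u_j-\bar u_i$. Say that $j$ \emph{separates} $i$ from $k$ if $\Delta_{ji}$ and $\Delta_{kj}$ are both greater than $b$, or both less than $-b$. In that case $|x_j-x_i|<|x_k-x_i|$ for large $n$, locally uniformly in time. Since $g$ is gap-free, we obtain almost everywhere
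\begin{equation}\label{sep}
\begin{aligned}
&\bar a_{ij}\ge\kappa\bar a_{ik} &&\text{if $j$ separates $i$ from $k$},\\
&\bar a_{ik}=0 &&\text{if at least $m$ agents separate $i$ from $k$}.
\end{aligned}
\end{equation}

For $i\in F\cup S$, every $\Delta_{ji}$ is monotone. It therefore stays eventually in one of $[-\infty,-b)$, $[-b,b]$ and $(b,\infty]$, and we consider only such late times. Call $j$ \emph{attached} to $F$ if $|\Delta_{ji}|\le b$ for some $i\in F$. Then $M-\bar u_j$ is nonnegative, integrable and Lipschitz, so $\bar u_j\to M$. Similarly, $\bar u_j\to\mu$ if $j$ is attached to $S$.

An agent that is not attached to $F$ is either ahead of all of $F$ or behind all of $F$. Otherwise, by \eqref{sep}, it would split $F$ into two nonempty closed sets, which is impossible as $\#F\le2m+1$. The same holds for $S$. No member of either set is attached to the other, so one of $F$ and $S$ is entirely ahead of the other. Call it the \emph{front set}, and let $w\in\{\mu,M\}$ be its velocity.

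Let $H$ consist of the agents that are ahead of the front set and not attached to it. It is disjoint from $F\cup S$, so $\#H\le m$. By \eqref{sep}, its members give weight only to $H$ and to agents attached to the front set. By \eqref{leak}, the latter receive weight at least $\kappa$. Hence $\bar u_j\to w$ on $H$.

The first $m+1$ positions are occupied by members of $H$ and by agents attached to the front set. Consequently
\begin{equation}\label{mean}
\lim_{T\to\infty}\limsup_{n\to\infty}\Bigl|\frac{y_r(\theta_n+T)-y_r(\theta_n)}T-w\Bigr|=0\qquad(0\le r\le m).
\end{equation}
By symmetry, the same holds for the last $m+1$ positions with the other velocity.

\step{Step 3: The fast agents stay in front.}
Fix $0<\eps<(M-\mu)/4$. Call a time \emph{ordered} if some $m+1$ agents with $|u_i-M|<\eps$ are all ahead of some $m+1$ agents with $|u_j-\mu|<\eps$.

If all $\theta_n$ are ordered, then $F$ is the front set. Indeed, along a subsequence the two groups in the definition are fixed sets $F'$ and $S'$. Both $F$ and $F'$ avoid $S$, whose complement has at most $2m+1$ members. So there is $i\in F\cap F'$, and likewise $j\in S\cap S'$. Then $\Delta_{ij}(0)\ge0$, and therefore $\Delta_{ij}(t)>b$ for large $t$.

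Call an interval \emph{expanding} if its right endpoint is ordered and the mean velocities over it of the first and the last $m+1$ positions are within $\eps$ of $M$ and $\mu$, respectively. Call it \emph{contracting} if these means are within $\eps$ of $\mu$ and $M$, respectively. There is a $T_0$ such that every large $t$ begins an expanding or contracting interval with length in $[1,T_0]$, and an expanding one if $t$ is ordered. Otherwise we could choose times $\theta_n\ge n$ for which this fails with $T_0=n$, contradicting \eqref{mean} and the preceding paragraph.

Concatenate such intervals. Each contracting one decreases $y_0-y_{N-1}$ by at least $(M-\mu)/2$, so an expanding one must occur. All later ones can then be chosen expanding. As $\eps$ is arbitrary,
\[
y_r(t)/t\to M\quad(r\le m),\qquad y_r(t)/t\to\mu\quad(r\ge N-1-m).
\]
By Step~1, the first and the last agent have radii $o(t)$, while their distance grows linearly. By Lemma~\ref{radii}, $\Gamma(t)$ is not rooted for large $t$, a contradiction.
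\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(d)]
Let $v_j\to v_j^\infty$, and let $v_i^\infty=p$ be a vertex of $K$. With $\ell$ as in the proof of Lemma~\ref{limit},
\[
\frac{d}{dt}\ell(v_i)=\sum_ja_{ij}\ell(v_j^\infty)+o(1).
\]
Hence $\int_0^ta_{ij}=o(t)$ whenever $v_j^\infty\ne p$, and \eqref{rdot} gives $r_i=o(t)$. If $K$ had more than one vertex, two agents with radii $o(t)$ would separate linearly. This contradicts Lemma~\ref{radii} at the times $t_n$.
\end{proof}

\begin{remark}
In (b)--(d), rootedness cannot be replaced by weak connectivity. As in Example~2 of \cite{H}, take $N=7$ and $g_1=g_2=\frac12$. An agent at rest at $0$, together with agents at $\pm(10+t)$, $\pm(11+t)$ and $\pm(12+t)$, forms a solution whose graph is always weakly connected.
\end{remark}

\begin{remark}
Two questions are left open. First, for $d\ge2$ and arbitrary $g$ and $N$, we do not know whether strong connectivity along a sequence, or even for infinite total time, implies consensus when ties are broken. By (d), a counterexample would need a velocity that oscillates forever. Second, Theorem~\ref{main}, unlike Theorem~\ref{uncond}, does not assert that $X$ is bounded.
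\end{remark}

\section{Extension to general switching networks}\label{s:net}

We now drop all relations between weights and positions. Consider $\dot v_i=\sum_{j\ne i}a_{ij}(t)(v_j-v_i)$ in $\R^d$, with measurable $a_{ij}\ge0$ and row sums at most $1$. Fix $\delta\in(0,1]$ and an integer $s\ge0$, and assume that every row has at least $s$ entries $a_{ij}\ge\delta$. Let $\Gamma_\delta(t)$ be the digraph with edges $\{a_{ij}\ge\delta\}$. By \eqref{leak}, solutions of \eqref{model} are covered with $\delta=\kappa/N$. The system \eqref{H}, ties included, is covered with $s=0$ after rescaling time.

\begin{theorem}\label{net}
Let $E\subset[0,\infty)$ be measurable and put $\tau_n=|E\cap[n,n+1]|$. Suppose that $\Gamma_\delta(t)$ is rooted, respectively strongly connected, for $t\in E$. Set
\[
\nu=(N-2s-1)_+,\qquad\text{respectively}\qquad \nu=(\lfloor N/2\rfloor-s)_+ .
\]
Then, with $c=c(N,\delta)>0$ and the convention $0^0=1$,
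\[
V(n+2)\le V(0)\exp\Bigl(-c\sum_{k=0}^n\tau_k^\nu\Bigr).
\]
In particular, consensus is reached if $\sum_n\tau_n^\nu=\infty$.

Conversely, let $s\ge1$ and $\sum_n\tau_n^\nu<\infty$. Then there is a network without consensus in which each agent always gives weight $1/s$ to $s$ agents, and whose matrix on $E$ is one fixed rooted, respectively strongly connected, matrix.
\end{theorem}

\begin{proof}
\textbf{Step 1: Sufficiency.}
We use the standard method of growing sets of influence, keeping track of the time available. For $n\le t\le n+2$ write $v_i(n+2)=\sum_kp^i_k(t)v_k(t)$, where the probability vector $p^i(t)$ is the $i$-th row of the transition matrix. The adjoint equation gives $-\dot p^i_l\ge\sum_{k\neq l}p^i_ka_{kl}-p^i_l$. Therefore, for $t\le t'$,
\[
p^i_l(t)\ge e^{-2}p^i_l(t'),\qquad p^i_l(t)\ge e^{-2}p^i_k(t')\int_t^{t'}a_{kl}.
\]
Suppose that $p^i(t')\ge\zeta$ on a set $Z$, and that an edge of $\Gamma_\delta$ leaves $Z$ on a subset of $[t,t']$ of measure $\theta\le1$. One particular edge does so for time at least $\theta/N^2$. Thus $p^i(t)\ge e^{-2}N^{-2}\delta\theta\zeta$ on $Z$ and at one further agent.

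Fix $i$ and $j$, start from $Z_i=\{i\}$ and $Z_j=\{j\}$ at time $n+2$, and move backward. A nonempty set of at most $s$ agents always has an outgoing edge. So $s$ steps in $[n+1,n+2]$ enlarge both sets to size $s+1$, with a lower bound depending only on $N$ and $\delta$.

If $\nu>0$, divide $[n,n+1]$ into $\nu$ intervals, each meeting $E$ in measure $\tau_n/\nu$. While $Z_i$ and $Z_j$ are disjoint, at each time in $E$ at least one of them has an outgoing edge. In the strongly connected case both do. On each interval we can therefore enlarge one set, respectively both, with $\theta=\tau_n/(2\nu)$. By the choice of $\nu$, the sets intersect after at most $\nu$ steps.

Hence $\min\{p^i_k(n),p^j_k(n)\}\ge2c\tau_n^\nu$ for some $k$, with $c=c(N,\delta)>0$. It follows that $V(n+2)\le(1-2c\tau_n^\nu)V(n)$. Iterate this over even and over odd indices, and use that $V$ is nonincreasing. The geometric mean of the two resulting bounds is the stated estimate.

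\step{Step 2: Sharpness.}
Convergence of the series forces $\nu\ge1$. Take two \emph{cores} of $s+1$ agents, and assign each remaining agent to a core as a \emph{relay}. In the rooted case, assign all $\nu-1$ relays to the first core. In the strongly connected case, give each core at least $\nu-1$ relays.

Outside $E$, a core member follows the rest of its core, and a relay follows $s$ members of its core. On $E$, we redirect one link of each agent along a path. The path starts at a member of the first core, runs through all relays of that core, and ends in the second core. This gives a rooted graph. In the strongly connected case we do the same from the second core, and let each path end at the core member that lost an incoming link. This gives a strongly connected graph.

At a large integer time $t_0$, assign velocity $0$ to the first core and its relays, and velocity $1$ to the others. Solving the linear system backward provides initial data at time $0$. Let $U(t)$ be the largest velocity in the first core during $[t_0,t]$. Let $z_k$ be the positive part of $v-U$ at the $k$-th agent after the start of the first path, and let $\chi$ be the indicator of $E$. Then
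\[
\dot U\le\chi z_1,\qquad \dot z_k\le-z_k+\chi z_{k+1}\quad(1\le k<\nu),\qquad z_\nu\le1 .
\]
Integrating, we obtain
\[
U(\infty)\le\int_{t_0<\theta_\nu<\dots<\theta_1}e^{-(\theta_1-\theta_\nu)}\prod_{k}\chi(\theta_k)\,d\theta
\le e\sum_{t_0\le n_\nu\le\dots\le n_1}e^{-(n_1-n_\nu)}\prod_k\tau_{n_k}
\le C_\nu\sum_{n\ge t_0}\tau_n^\nu ,
\]
where the last step uses $\prod_k\tau_{n_k}\le\sum_k\tau_{n_k}^\nu$. For large $t_0$, the first core thus stays below $\frac13$. The second core stays at $1$ in the rooted case, and above $\frac23$ in the strongly connected case by the same estimate.
\end{proof}

\begin{remark}
For $s\ge1$, infinite time in a strongly connected configuration guarantees consensus under arbitrary switching exactly when $N\le2s+3$. For larger $N$, the set $E=\bigcup_{n\ge1}[n,n+1/n]$ gives a counterexample. Theorem~\ref{main} goes beyond this threshold because it uses the dependence of the weights on the positions.
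\end{remark}

\end{document}
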